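\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{lmodern}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hn}{H}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Can}{Can}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\Der}{\mathsf{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
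\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\qcoh}{\mathrm{qcoh}}
\newcommand{\poly}{\mathrm{poly}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{Rem}[thm]{Remark}
\newtheorem{Notation}[thm]{Notation}

\numberwithin{equation}{section}

\begin{document}

\title[Plurigenera of noncommutative deformations]{Invariance of plurigenera in the noncommutative setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the plurigenera of a smooth complex projective variety are preserved by every one-parameter formal deformation of its derived category, and that the deformed canonical ring is that of a commutative deformation. In particular, two varieties whose derived categories lie in one irreducible family of smooth and proper dg categories have the same plurigenera.
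\end{abstract}

\maketitle

\section{Introduction}

The plurigenera $P_m(X)=\dim \Hn^0(X,K_X^m)$ of a smooth complex projective variety have two well-known invariance properties. They are constant in smooth projective families by a theorem of Siu \cite{Siu}, recently extended to the K\"ahler case in \cite{LPWZ} and \cite{HL}. They also depend only on the derived category, because the canonical ring can be expressed through the Serre functor (see \cite{BO} and \cite{Orl}). Now, the derived category has more deformations than the variety. To first order they are given by $\Hn^0(X,\wedge^2\cT_X)\oplus\Hn^1(X,\cT_X)\oplus\Hn^2(X,\cO_X)$, see \cite{Toda}, and they include the deformation quantizations of \cite{Kon01} and \cite{KS}. Each of them has a Serre functor, hence a canonical ring, and one may ask whether Siu's theorem still holds. For $m=1$ this is a question about Hochschild homology, which is answered by the relative form of Kaledin's degeneration theorem \cite{Kal,Mat}. In the affine case, Dolgushev \cite{Dol} has described the canonical bimodule of a quantization in terms of the modular class. For $m\geq 2$ we know of no earlier result that allows a noncommutative direction.

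Theorem \ref{thm:main} answers the question for all $m$ and all $X$. It says that the canonical ring of a deformation over $\C[[\hbar]]$ of the derived category of $X$ is a flat deformation of the canonical ring of $X$, and that it is isomorphic to the canonical ring of a commutative formal deformation of $X$. Thus the canonical model of a quantization is always commutative. We deduce that two varieties which occur in the same irreducible family of smooth and proper dg categories have the same plurigenera (Corollary \ref{cor:family}), a statement which covers both of the invariance properties above.

The proof is a reduction to the commutative theorem, which we use as an input. We apply Kontsevich's formality theorem to the tensor algebra of the Serre bimodule, regarded as a deformation of the total space of $K_X^{-1}$. The device of passing to the total space of a line bundle appears in \cite{Kon01} and \cite{Dol}, and the tensor algebra is a variant of Keller's Calabi--Yau completion \cite{Kel11}. A $B$-field transform, as in \cite{Gua} and \cite{Hit}, then removes the gerbe and leaves a Poisson deformation of $X$ with a Poisson line bundle. Formality does not say which line bundle this is. We recognize it as the canonical one by comparing Serre duality on the two sides in the top degree. Finally, pluricanonical forms extend to the commutative deformation, and Hodge theory shows that they are Casimir sections.

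The second section collects what we need about smooth and proper dg algebras, their deformations, Maurer--Cartan elements and pluricanonical forms. In the third section we construct the Poisson deformation, identify its line bundle and prove the main theorem. An appendix gives the form of the formality theorem that we use.

\section{Recollections on deformations and canonical rings}

\subsection{Smooth and proper dg algebras}

Let $R$ be a commutative $\C$-algebra and let $B$ be a dg $R$-algebra, which we take to be K-projective over $R$. We set $B^e=B\otimes_R B^{\mathrm{op}}$ and write $MN$ for the derived tensor product over $B$ of two bimodules. We put $\Tr(M)=B\otimes^{\mathrm L}_{B^e}M$. Exchanging the factors gives natural isomorphisms $\rho_{M,N}:\Tr(MN)\to\Tr(NM)$ such that
\begin{equation}\label{eq:rho}
\rho_{MN,P}=\rho_{N,PM}\circ\rho_{M,NP},\qquad \rho_{M,B}=\rho_{B,M}=\id.
\end{equation}
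The algebra $B$ is proper if it is perfect over $R$, and smooth if it is perfect over $B^e$. Its Serre bimodule is $D=\RHom_R(B,R)$.

\begin{prop}[see \cite{Shk}]\label{prop:serre}
Assume that $B$ is smooth and proper.
\begin{enumerate}[(i)]
\item The bimodule $D$ is invertible, with inverse $D^{-1}=\RHom_{B^e}(B,B^e)$.
\item For every bimodule $N$ there are natural isomorphisms
\begin{align*}
\RHom_{B^e}(N,D)&\simeq\RHom_R(\Tr(N),R),\\
\RHom_{B^e}(D^{-1},N)&\simeq\Tr(N).
\end{align*}
\item The complexes $\RHom_{B^e}(B,D^m)$ are perfect over $R$, and their formation commutes with base change.
\end{enumerate}
\end{prop}

\begin{proof}
The usual proof works over $R$. Smoothness and properness identify the product of $D$ and $\RHom_{B^e}(B,B^e)$, in either order, with $\RHom_{B^e}(B,\RHom_R(B,B))\simeq B$. The first formula in (ii) is an adjunction, and the second is biduality for the perfect bimodule $B$. Since $D^m$ is invertible, it is perfect over $B$, hence over $R$, and (iii) follows from smoothness.
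\end{proof}

The next lemma expresses a standard compatibility of the Serre functor with itself. We need it at the level of bimodules.

\begin{lemma}\label{lem:rotation}
Let $B$ be smooth and proper and let $f:B\to D^2$ be a morphism of $\Der(B^e)$. Then $f\otimes 1_D=1_D\otimes f$ as morphisms $D\to D^3$.
\end{lemma}

\begin{proof}
Since $D$ is invertible, we may fix an associative and unital system of isomorphisms $D^aD^b\simeq D^{a+b}$ for $a,b\in\Z$. By \eqref{eq:rho}, the map $a\mapsto\rho_{D^a,D^{j-a}}$ is an action of $\Z/j\Z$ on $\Tr(D^j)$. This action is trivial for $j=\pm1$.

Set $h=1_{D^{-1}}\otimes f\otimes 1_{D^{-1}}:D^{-2}\to B$. The naturality of $\rho_{D,-}$ now shows that the two morphisms $1_D\otimes h$ and $h\otimes 1_D$ from $D^{-1}$ to $D$ have the same image under $\Tr$. By the first formula of Proposition \ref{prop:serre} (ii), they are equal. Tensoring with $D$ on both sides gives the claim.
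\end{proof}

From now on $X$ is a connected smooth complex projective variety of dimension $n$. If $G$ is a compact generator of $\Der_\qcoh(\cO_X)$, then $B=\REnd(G)$ is smooth and proper over $\C$. By \cite{BVdB} and \cite[\S 8]{Toen}, the category $\Der(B^e)$ is monoidally equivalent to $\Der_\qcoh(\cO_{X\times X})$, and $D[-n]$ corresponds to $\Delta_*K_X$. Therefore
\begin{equation}\label{eq:geometric}
\Ext^i_{B^e}\bigl(B,(D[-n])^m\bigr)\simeq\Ext^i_{X\times X}(\cO_\Delta,\Delta_*K_X^m).
\end{equation}
These groups vanish unless $0\leq i\leq 2n$. For $i=0$ and $m\geq0$ they form the canonical ring of $X$.

\subsection{Deformations of a derived category}

We set $\C^\hbar=\C[[\hbar]]$ and $R_k=\C^\hbar/\hbar^k$ for $k\geq1$.

\begin{defi}\label{def:deformation}
A deformation of the derived category of $X$ is a dg $\C^\hbar$-algebra $B$ such that $B\otimes^{\mathrm L}_{\C^\hbar}\C$ is quasi-isomorphic to $\REnd(G)$ for some compact generator $G$ of $\Der_\qcoh(\cO_X)$.
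\end{defi}

We do not require $B$ to be smooth. This is what allows the following example.

\begin{example}\label{ex:DQ}
Let $\cA$ be a DQ-algebroid on $X$ in the sense of \cite{KS}. Write $\iota$ for restriction of scalars along $\cA\to\cO_X$ and $\gr_\hbar$ for derived reduction modulo $\hbar$. A compact generator $G$ on $X$ need not lift to $\cA$. However, Petit has shown that $\iota G$ is a compact generator of the category $\Der_{\mathrm{qcc}}(\cA)$ of cohomologically complete modules with quasi-coherent reduction \cite{Pet12}, and that $\gr_\hbar\iota G$ is again a compact generator on $X$ \cite[\S 2.4]{Pet14}. The reduction of $B=\REnd_\cA(\iota G)$ is $\REnd(\gr_\hbar\iota G)$. So $B$ is a deformation of the derived category of $X$, and $\Der(B)\simeq\Der_{\mathrm{qcc}}(\cA)$.
\end{example}

Let $B$ be a deformation. We replace it by a semi-free dg algebra, and choose a semi-free bimodule resolution $\Theta$ of $\RHom_{\C^\hbar}(B,\C^\hbar)[-n]$. We set $B_k=B\otimes_{\C^\hbar}R_k$ and $\Theta_k=\Theta\otimes_{\C^\hbar}R_k$. Since $R_k$ is perfect over $\C^\hbar$, the bimodule $\Theta_k[n]$ is the Serre bimodule of $B_k$ over $R_k$.

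\begin{defi}
For $m\geq0$ we set
\[
\Can_m(B_k)=\Hom_{\Der(B_k^e)}(B_k,\Theta_k^m),\qquad \Can_m(B)=\varprojlim_k\Can_m(B_k).
\]
The canonical rings $\Can(B_k)$ and $\Can(B)$ are the direct sums of these modules over $m\geq0$, with the product given by the tensor product of morphisms.
\end{defi}

These rings are Morita invariant. In particular, Example \ref{ex:DQ} attaches a canonical ring to every DQ-algebroid on $X$.

\begin{lemma}\label{lem:nakayama}
The algebra $B_k$ is smooth and proper over $R_k$. For $m\in\Z$, the complex $\RHom_{B_k^e}(B_k,\Theta_k^m)$ is represented by a complex $F^0\to\dots\to F^{2n}$ of finite free $R_k$-modules whose differentials vanish modulo $\hbar$. The rank of $F^0$ is $\dim\Hn^0(X,K_X^m)$. Moreover, $\Can_0(B_k)=R_k$.
\end{lemma}

\begin{proof}
Let $C$ be a dg $R_k$-algebra, and write $\gr$ for $\cdot\otimes^{\mathrm L}_{R_k}\C$. Every $C$-module $P$ has a functorial filtration of length $k$ with quotients $\gr P$, and $\RHom_C(N,\gr P)\simeq\RHom_{\gr C}(\gr N,\gr P)$. Hence $N$ is compact as soon as $\gr N$ is. Taking $N=B_k$ and $C=R_k$ or $B_k^e$ proves the first assertion. For $F^\bullet$ we take a minimal model and use \eqref{eq:geometric}. When $m=0$, the identity of $B_k$ is a cocycle which generates $F^0$.
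\end{proof}

\subsection{Maurer--Cartan elements}\label{sec:MC}

Let $\fg$ be a dg Lie algebra over $\C$. A Maurer--Cartan element is a $\gamma\in\hbar\fg^1[[\hbar]]$ with $d\gamma+\frac12[\gamma,\gamma]=0$. We put $d_\gamma=d+[\gamma,\cdot]$ and
\[
\Hn^i_k(\fg,\gamma)=\Hn^{i-1}(\fg\otimes R_k,d_\gamma).
\]
The shift is chosen to match the degrees of Hochschild cohomology. For $x\in\hbar\fg^0[[\hbar]]$, the gauge transformation $\exp(x)$ takes $\gamma$ to a Maurer--Cartan element $\gamma-d_\gamma x+\cdots$, and $\exp(\ad x)$ intertwines the two twisted differentials. We use the following standard facts (see \cite{Kon03}, \cite{Man} and \cite{Yek12}).
\begin{enumerate}[(i)]
\item A quasi-isomorphism of dg Lie algebras induces a bijection on gauge equivalence classes of Maurer--Cartan elements, and isomorphisms on the groups $\Hn^i_k$.
\item An $L_\infty$-quasi-isomorphism $\fg\to\fh$ takes a Maurer--Cartan element $\Gamma$ to a Maurer--Cartan element $\gamma$. It gives a chain map $(\fg[[\hbar]],d_\Gamma)\to(\fh[[\hbar]],d_\gamma)$ which lifts its linear term and induces isomorphisms $\Hn^*_k(\fg,\Gamma)\simeq\Hn^*_k(\fh,\gamma)$ respecting the brackets.
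\end{enumerate}

For a sheaf of dg Lie algebras or dg algebras and a finite open cover, $\Tot$ denotes the Thom--Sullivan totalization \cite{Hin}. It is an algebra of the same kind, naturally quasi-isomorphic to the alternating \v{C}ech complex, and it commutes with direct sums.

\subsection{Pluricanonical forms and bivector fields}\label{sec:bivectors}

Here is the commutative theorem on which we rely.

\begin{thm}[\cite{HL}, see also \cite{LPWZ} and \cite{Siu}]\label{thm:siu}
Let $\cX\to\Delta$ be a proper holomorphic submersion onto a disc whose fibres are connected K\"ahler manifolds. Then $P_m(\cX_t)$ does not depend on $t$.
\end{thm}

Let $\cX\to S$ be a smooth morphism of complex spaces of relative dimension $n$. We write $\cT$, $\Omega^j$ and $K$ for the relative sheaves. For a line bundle $M$, let $E(M)$ be the sheaf of $\cO_S$-linear derivations of $\bigoplus_{m\geq0}M^m$ which preserve the weight $m$. It is an extension of $\cT$ by $\cO\epsilon$, where $\epsilon$ is the Euler derivation. For $m\geq0$, the sheaf $M^m\otimes\wedge^jE(M)$ consists of the $j$-vector fields of weight $m$ on the total space of $M^{-1}$. These sheaves carry the wedge product and the Schouten bracket.

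Take $M=K$. Relative coordinates $x_1,\dots,x_n$ give a generator $y=dx_1\wedge\dots\wedge dx_n$ of $K$, and $\epsilon=y\partial_y$. A section of $\wedge^2E(K)$ is written $\pi=\sigma+\epsilon\wedge v$, where $\sigma$ is its image in $\wedge^2\cT$, called its symbol. The associated bracket is
\begin{equation}\label{eq:bracket}
\{x_i,x_j\}=\sigma^{ij},\qquad\{y,x_j\}=v^jy.
\end{equation}
The volume form $y^{-2}dy\wedge dx_1\wedge\dots\wedge dx_n$ on the complement of the zero section does not depend on the coordinates. The bivector $\pi$ is divergence free for this form if and only if $v^j=u^j$ for all $j$, where
\[
u^j=\sum_i\partial_i\sigma^{ij}.
\]
So every relative bivector field $\sigma$ has a unique divergence free lift, which we denote by $\tilde\sigma$. If $\sigma$ is Poisson, this is the usual Poisson module structure on $K$, see \cite{Pol}.

\begin{lemma}\label{lem:casimir}
Let $Z$ be a connected compact K\"ahler manifold, $\sigma$ a holomorphic bivector field on $Z$ and $s\in\Hn^0(Z,K_Z^m)$ with $m\geq0$. Then $[\tilde\sigma,s]=0$.
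\end{lemma}

\begin{proof}
We may assume that $m\geq1$ and $s\neq0$. Let $q:W\to Z$ be a K\"ahler resolution of a component of $\{\tau\in K_Z\,;\,\tau^m=s\}$. Contracting the tautological section of $q^*K_Z$ with $q^*\sigma$ gives a section of $q^*\Omega_Z^{n-2}$, hence a holomorphic form on $W$. This form is closed.

Write locally $s=fy^m$. Where $f\neq0$ we have just shown that $\sum_i\partial_i(f^{1/m}\sigma^{ij})=0$ for all $j$. Thus $\sum_i\sigma^{ij}\partial_if+mfu^j=0$, which says that $\{x_j,s\}=0$. Multiplying by $\partial_jf$ and summing over $j$ gives $\sum_ju^j\partial_jf=0$, which says that $\{y,s\}=0$.
\end{proof}

A commutative formal deformation of $X$ is a compatible system $(X_k)$ of flat deformations of the complex manifold $X$ over the rings $R_k$. It need not be projective.

\begin{prop}\label{prop:formal}
Let $(X_k)$ be a commutative formal deformation of $X$ and let $\sigma_k\in\Hn^0(X_k,\wedge^2\cT)$ be a compatible system of bivector fields. For $m\geq0$, the $R_k$-module $\Hn^0(X_k,K^m)$ is free of rank $P_m(X)$ and is annihilated by $[\tilde\sigma_k,\cdot]$.
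\end{prop}

\begin{proof}
Let $\cX\to S$ be the Kuranishi family of $X$, shrunk so that all its fibres are K\"ahler. Near the origin, the derived direct image of a vector bundle on $\cX$ is computed, compatibly with base change, by a finite complex of vector bundles $V^0\to V^1\to\cdots$. Apply this to $\wedge^2\cT$, and let $S'$ be the kernel of $V^0\to V^1$, viewed as a subspace of the total space of $V^0$. It parametrizes a point of $S$ together with a bivector field on the fibre. By versality, the system $(X_k,\sigma_k)$ is induced by a local homomorphism $\cO_{S',o}\to\C^\hbar$ for some point $o$. This homomorphism kills nilpotents, so we may replace $S'$ by its reduction. Let $\cX'\to S'$ be the induced family and $\sigma$ its tautological bivector field.

By semicontinuity, curve selection and Theorem \ref{thm:siu}, the $m$-th plurigenus of the fibres is constant near $o$. As $S'$ is reduced, the direct image of $K^m$ is free of rank $P_m(X)$ near $o$ and commutes with base change. If $s$ is one of its sections, then $[\tilde\sigma,s]$ vanishes on every fibre by Lemma \ref{lem:casimir}. It therefore vanishes on the reduced space $\cX'$. We conclude by pulling back to $X_k$.
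\end{proof}

\section{Canonical rings in the noncommutative setting}

In this section we compute the canonical ring of a deformation. In the first subsection we relate it to the Hochschild cohomology of a tensor algebra. In the second we express this cohomology as the Poisson cohomology of a line bundle on a commutative deformation of $X$, and in the third we show that the line bundle is the canonical one. The last subsection contains the main theorem and its consequences.

\begin{Notation}
\begin{enumerate}[(i)]
\item We fix a deformation $B$ of the derived category of $X$. The generator $G$ of Definition \ref{def:deformation} is taken to be a bounded complex of vector bundles.
\item We set $T=\bigoplus_{m\geq0}\Theta^{\otimes_Bm}$ and $T_k=T\otimes_{\C^\hbar}R_k$. The grading by $m$ is called the weight, and $(\cdot)_{(m)}$ denotes the part of weight $m$. The Hochschild cohomology of $T_k$ is taken over $R_k$.
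\item We let $p:Y=\Spec_X\bigl(\bigoplus_{m\geq0}K_X^m\bigr)\to X$ be the total space of $K_X^{-1}$. Totalizations are formed with a fixed finite affine cover of $X$, or with its inverse images.
\end{enumerate}
\end{Notation}

\subsection{The tensor algebra of the Serre bimodule}

There is an exact sequence of $T_k$-bimodules
\[
0\to T_k\otimes_{B_k}\Theta_k\otimes_{B_k}T_k\to T_k\otimes_{B_k}T_k\to T_k\to0.
\]
Since $B_k$ and $\Theta_k$ are perfect over $B_k^e$, it shows that $T_k$ is a perfect weight graded bimodule over itself. So $\HH^*(T_k)$ is the direct sum of its weight components, and each component is computed by homogeneous cochains. Applying $\RHom_{T_k^e}(\cdot,T_k)$ we obtain, for $m\geq0$, a long exact sequence
\begin{equation}\label{eq:les}
\cdots\to\HH^i(T_k)_{(m)}\to\Ext^i_{B_k^e}(B_k,\Theta_k^m)\xrightarrow{\ \delta\ }\Ext^i_{B_k^e}(\Theta_k,\Theta_k^{m+1})\to\cdots
\end{equation}
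where $\delta(f)=f\otimes1-1\otimes f$. The only other component is $\HH^i(T_k)_{(-1)}\simeq\Ext^{i-1}_{B_k^e}(\Theta_k,B_k)$.

\begin{lemma}\label{lem:centre}
We have $\HH^i(T_k)=0$ for $i<0$. Restriction to $B_k$ is an injective morphism of graded algebras $\HH^0(T_k)\to\Can(B_k)$. In particular $\HH^0(T_k)_{(0)}=R_k$.
\end{lemma}

\begin{proof}
As $\Theta_k$ is invertible, all the $\Ext$ groups above vanish in negative degrees by Lemma \ref{lem:nakayama}. Restriction of cochains respects the cup product, and the cup product on $\Ext^0_{B_k^e}(B_k,T_k)$ is the product of $\Can(B_k)$.
\end{proof}

\subsection{Passage to a Poisson deformation}

\begin{prop}\label{prop:dequantize}
There exist a commutative formal deformation $(X_k)$ of $X$, compatible line bundles $M_k$ on $X_k$ with $M_1=K_X$, and compatible sections $\pi_k$ of $\wedge^2E(M_k)$ with $[\pi_k,\pi_k]=0$, such that the complexes
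\[
\cP_{k,m}=\bigl(M_k^m\otimes\wedge^\bullet E(M_k),[\pi_k,\cdot]\bigr),\qquad m\geq0,
\]
have the following properties.
\begin{enumerate}[(i)]
\item There are isomorphisms of $R_k$-modules $\HH^i(T_k)_{(m)}\simeq\bH^i(X_k,\cP_{k,m})$.
\item There are isomorphisms of graded algebras, compatible with $k$,
\[
\HH^0(T_k)\simeq\bigoplus_{m\geq0}\bH^0(X_k,\cP_{k,m}).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Formality is a statement about Lie algebras. In order to keep track of the product as well, we adjoin a central variable $z$. Weights are then pairs $w=(m,l)$, where $z$ has weight $(0,1)$. We put $|w|=m+l\sqrt2$, so that $|w|$ determines $w$.

\smallskip\noindent
\emph{(1) Formality.}
Let $A=\Tot\mathcal{E}nd(p^*G)$, so that $A_{(m)}\simeq\RHom(G,G\otimes K_X^m)$. Choose a quasi-isomorphism $B_1\to A_{(0)}$. Serre duality gives a quasi-isomorphism of bimodules $\Theta_1\to A_{(1)}$. The resulting morphism $T_1\to A$ is a quasi-isomorphism, because $G$ is a compact generator. Moreover, the inverse image of $G$ generates on $Y\times\mathbb A^1$, which is affine over $X$.

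Let $\ft=\Tot(\wedge^\bullet\cT_Y)[1]$, and let $\ft'=\ft\otimes\C[z,\partial_z]$, with $\partial_z$ odd, be the same object for $Y\times\mathbb A^1$. Both are the direct sums of their weight components. Proposition \ref{prop:appendix} provides an $L_\infty$-quasi-isomorphism from the Hochschild dg Lie algebra of $T_1[z]$ to $\ft'$. After choosing a homogeneous $\C^\hbar$-basis of $T$, the differential and the product of $T[z]$ define a Maurer--Cartan element of the former. By \S\ref{sec:MC} we get a Maurer--Cartan element $\gamma$ of $\ft'$ and compatible isomorphisms
\[
\phi:\HH^*(T_k[z])\xrightarrow{\ \sim\ }\Hn^*_k(\ft',\gamma)
\]
which respect the brackets. The derivation of $T[z]$ which acts by $|w|$ in weight $w$ is mapped to a $d_\gamma$-cocycle $e\in\ft'^0[[\hbar]]$. By Proposition \ref{prop:appendix}, its constant term is $e_0=\epsilon+\sqrt2\,z\partial_z+\eta$, where $\eta$ is a $1$-cocycle of $\Tot(\cO)$.

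\smallskip\noindent
\emph{(2) Reduction to weight zero.}
The bracket with a $1$-cocycle of $\Tot(\cO)$ lowers the polyvector degree, so it is nilpotent. Applying the automorphism $\exp\bigl(\ad\sum_{w\neq0}\eta_{(w)}/|w|\bigr)$ of $\ft'$, we may assume that $\eta$ has weight zero. Then $N=\ad e_0$ commutes with $d$, and $N-|w|$ is nilpotent on $\ft'_{(w)}$.

Suppose that $\gamma$ and $e$ have weight zero modulo $\hbar^r$, with $r\geq1$. Let $\gamma'$ and $e'$ be the parts of nonzero weight of their coefficients of $\hbar^r$. The equation $d_\gamma e=0$ gives $N\gamma'=de'$. Hence the gauge transformation $\exp(\hbar^rN^{-1}e')$ removes both $\gamma'$ and $e'$. In the limit, $\gamma$ and $e$ have weight zero. On both sides of $\phi$, the weight components are now the generalized eigenspaces of the bracket with corresponding classes. So $\phi$ preserves weights.

Write $\gamma=\gamma_0+\gamma_1\wedge z\partial_z$ with $\gamma_0,\gamma_1\in\hbar\ft_{(0)}[[\hbar]]$. There are no coboundaries in the lowest degree, so the classes $\phi(z)$ define a $d_\gamma$-cocycle of weight $(0,1)$. It has the form $c\exp(a)z$ with $c\in\C^\times$ and $a\in\hbar\ft_{(0)}^{-1}[[\hbar]]$. After the gauge transformation $\exp(-az\partial_z)$ we have $d_\gamma z=0$, that is, $\gamma_1=0$. Thus $\gamma$ is a Maurer--Cartan element of $\ft_{(0)}$. By the K\"unneth formula, $\phi$ becomes an isomorphism
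\[
\HH^*(T_k)\otimes\C[z,\partial_z]\xrightarrow{\ \sim\ }\Hn^*_k(\ft,\gamma)\otimes\C[z,\partial_z].
\]
Its component of weight $(m,-1)$ gives $\HH^i(T_k)_{(m)}\simeq\Hn^i_k(\ft,\gamma)_{(m)}$.

\smallskip\noindent
\emph{(3) The product.}
The components of weight $(m,0)$ give a bijection $\phi:\HH^0(T_k)\to\Hn^0_k(\ft,\gamma)$. By Lemma \ref{lem:centre}, the element $\lambda=\phi(1)$ is a unit of $R_k$. Both sides of $\phi$ are Gerstenhaber algebras with nothing in negative degrees, so the bracket of two classes of degree zero vanishes. For $f\in\HH^0(T_k)$ we thus have
\[
[\phi(f)\phi(\partial_z),\phi(z)]=\lambda\phi(f)=\lambda[\phi(f\partial_z),\phi(z)].
\]
The bracket with $z$ is injective on $\HH^0(T_k)\partial_z$. It follows that $\phi(f)\phi(\partial_z)=\lambda\phi(f\partial_z)$. For $g\in\HH^0(T_k)$ we obtain
\[
\lambda\phi(fg)=\lambda[\phi(f\partial_z),\phi(gz)]=\phi(f)[\phi(\partial_z),\phi(gz)]=\phi(f)\phi(g).
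\]
So $\lambda^{-1}\phi:\HH^0(T_k)\to\Hn^0_k(\ft,\gamma)$ is an isomorphism of graded algebras.

\smallskip\noindent
\emph{(4) Removal of the gerbe.}
Put $E=E(K_X)$ and consider the Dolbeault dg Lie algebra
\[
\fa=\bigoplus_{m\geq0}A^{0,\bullet}(X,K_X^m\otimes\wedge^\bullet E)[1].
\]
Both $\bigoplus_{m\geq0}\ft_{(m)}$ and $\fa$ map to the totalization of the corresponding sheaf of Dolbeault complexes. These maps respect weights, brackets and products, and they are quasi-isomorphisms by GAGA and Dolbeault's theorem. Gauge transformations of weight zero respect the same structures. By \S\ref{sec:MC} (i), we may therefore replace $\ft$ by $\fa$. Then $\gamma=\pi+\xi+\beta$, where the three terms have their coefficients in $A^{0,0}(\wedge^2E)$, $A^{0,1}(E)$ and $A^{0,2}$. We claim that we may assume $\beta=0$.

Let $\cE=E\oplus T^{0,1}_X$ be the complex Lie algebroid of smooth first order differential operators on $K_X$. In the Courant algebroid $\cE\oplus\cE^*$, the subbundles
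\[
L_0=T_X^{0,1}\oplus E^*,\qquad L_0^*=(T_X^{0,1})^*\oplus E
\]
are complementary Dirac structures. The dg Lie algebra $C^\infty(\wedge^\bullet L_0^*)[1]$ of this pair is $\fa_{(0)}$ (compare \cite[\S 5]{Gua}). By \cite[\S 6]{LWX}, taking the graph $L_\gamma$ identifies Maurer--Cartan elements with formal Dirac structures equal to $L_0$ modulo $\hbar$, and identifies $d_\gamma$ with the Lie algebroid differential of $L_\gamma$. The algebroid $L_\gamma$ acts on $K_X^m$ through its projection to $\cE$. Its complex with coefficients in $K_X^m$ is, up to the shift, $(\fa_{(m)}[[\hbar]],d_\gamma)$. Indeed, the two differentials agree on sections of $K_X^m$ and satisfy the same Leibniz rule.

Let $b\in\hbar A^2(X)[[\hbar]]$ be closed, and pull it back to $\cE$ by the anchor. The map $v+\alpha\mapsto v+\alpha+\iota_vb$ is an automorphism of the Courant algebroid which commutes with the projection to $\cE$. It takes $L_\gamma$ to $L_{\gamma^b}$ for a new Maurer--Cartan element $\gamma^b$. The twisted complexes of $\gamma$ and $\gamma^b$ are thus isomorphic in every weight, by a map which is the identity on sections of $K_X^m$. If $b=\hbar^rb_0$, then $\gamma^b\equiv\gamma+\hbar^rb_0^{0,2}$ modulo $\hbar^{r+1}$.

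One component of the Maurer--Cartan equation is $\bar\partial\beta+[\xi,\beta]=0$. So the leading coefficient $\beta_r$ of $\beta$ is $\bar\partial$-closed, and we can write $\beta_r=h+\bar\partial\alpha$ with $h$ harmonic for a K\"ahler metric. The form $b_0=-h-d\alpha$ is closed and $b_0^{0,2}=-\beta_r$. Applying the forms $\hbar^rb_0$ for $r=1,2,\dots$ proves the claim.

\smallskip\noindent
\emph{(5) Conclusion.}
When $\beta=0$, the Maurer--Cartan equation reads
\[
\bar\partial\xi+\tfrac12[\xi,\xi]=0,\qquad\bar\partial\pi+[\xi,\pi]=0,\qquad[\pi,\pi]=0.
\]
By the first equation and the Dolbeault lemma, $\xi$ is locally gauge equivalent to zero modulo $\hbar^k$. The smooth sections of $\bigoplus_mK_X^m\otimes R_k$ killed by $d_\xi$ therefore form a sheaf of algebras $\bigoplus_mM_k^m$, where $(X_k,M_k)$ is a deformation of $(X,K_X)$. For the same reason, the Dolbeault complex with the differential $d_\xi$ is a fine resolution of $M_k^m\otimes\wedge^jE(M_k)$, compatible with brackets and products. By the other two equations, $\pi$ defines a section $\pi_k$ of $\wedge^2E(M_k)$ with $[\pi_k,\pi_k]=0$. Hence $\Hn^i_k(\fa,\gamma)_{(m)}\simeq\bH^i(X_k,\cP_{k,m})$.
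\end{proof}

\subsection{Identification of the line bundle}

So far we have used little about $\Theta$ beyond its reduction modulo $\hbar$. The following lemma records the fact that it is a shift of the Serre bimodule.

\begin{lemma}\label{lem:top}
The $R_k$-module $\HH^{2n+1}(T_k)_{(2)}$ is free of rank one.
\end{lemma}

\begin{proof}
Let $D=\Theta_k[n]$. By \eqref{eq:les} and Lemma \ref{lem:nakayama}, the module in question is the cokernel of a map
\[
\delta:\Hom_{\Der(B_k^e)}(B_k,D^2)\to\Hom_{\Der(B_k^e)}(D,D^3).
\]
Up to an overall sign, $\delta(f)=f\otimes1\pm1\otimes f$. The inner sign comes from the shifts and does not depend on $k$. By Lemma \ref{lem:rotation}, either $\delta$ is zero for all $k$ or it is bijective for all $k$. For $k=1$ we have $\pi_1=0$ by construction, and Proposition \ref{prop:dequantize} identifies the cokernel with
\[
\Hn^n(X,K_X^2\otimes\wedge^{n+1}E(K_X))\simeq\Hn^n(X,K_X)\neq0.
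\]
So $\delta=0$.

Its target is isomorphic to $\Hom(D^{-1},D)\simeq\Hn^0(\Tr(D))$. By Proposition \ref{prop:serre} (ii), the perfect complex $\Tr(D)$ is dual to $\RHom_{B_k^e}(D,D)\simeq\RHom_{B_k^e}(B_k,B_k)$. Since $R_k$ is self-injective, $\Hn^0(\Tr(D))$ is dual to $\Can_0(B_k)=R_k$.
\end{proof}

\begin{prop}\label{prop:canonical}
In Proposition \ref{prop:dequantize}, there are compatible isomorphisms $M_k\simeq K_{X_k/R_k}$. Under these isomorphisms $\pi_k=\tilde\sigma_k$, where $\sigma_k$ is the symbol of $\pi_k$.
\end{prop}

\begin{proof}
We work on $X_k$ and drop the index $k$ from the sheaves. We have $\wedge^{n+1}E(M)\simeq K^{-1}$, and coherent cohomology vanishes above degree $n$. So $\bH^{2n+1}(X_k,\cP_{k,2})$ is the cokernel of
\begin{equation}\label{eq:last}
[\pi,\cdot]:\Hn^n(X_k,M^2\otimes\wedge^nE(M))\to\Hn^n(X_k,M^2\otimes K^{-1}).
\end{equation}
This cokernel is isomorphic to $R_k$ by Lemma \ref{lem:top}. The target of \eqref{eq:last} is a cyclic module, because its reduction modulo $\hbar$ is $\Hn^n(X,K_X)$. Hence the target is free of rank one and \eqref{eq:last} is zero.

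\smallskip\noindent
\emph{(1) The line bundle.}
By Serre duality, $\Hn^0(X_k,K^2\otimes M^{-2})$ has length $k$. The sections which vanish on $X$ form a submodule of length at most $k-1$. So some section restricts to $1$ on $X$, and $K^2\otimes M^{-2}$ is trivial. The kernel of $\Pic(X_k)\to\Pic(X)$ is $\Hn^1(X,1+\hbar\cO_{X_k})\simeq\Hn^1(X,\hbar\cO_{X_k})$, which is a complex vector space. Thus $M\simeq K$. The isomorphisms which lift the identity of $K_X$ form a torsor under $1+\hbar R_k$, so they can be chosen compatibly.

\smallskip\noindent
\emph{(2) The bracket.}
We use the notation of \S\ref{sec:bivectors}. We have $\tilde\sigma-\pi=\epsilon\wedge w$ for a global vector field $w$, given locally by $w^j=u^j-v^j$. Since $[\pi,\epsilon]=0$, the multiples of $\epsilon$ form a subcomplex of $\cP_{k,2}$. Up to a shift and a sign, it is the complex $K^2\otimes\wedge^\bullet\cT$ of alternating multiderivations of $\cO_{X_k}$ with values in $K^2$, with the Chevalley--Eilenberg differential of the bracket \eqref{eq:bracket}. Its last two terms are $K\otimes\Omega^1$ and $K$. Using $\{x_j,y^2\}=-2v^jy^2$, we find that its last differential sends $c=y\otimes\sum_jc_j\,dx_j$ to
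\[
y\sum_j\Bigl(\sum_i\sigma^{ji}\partial_ic_j-2v^jc_j+u^jc_j\Bigr)
=y\sum_{i,j}\partial_i(\sigma^{ji}c_j)+2y\sum_jw^jc_j.
\]
On the left, the term $u^jc_j$ is the contribution of the brackets between the arguments. On the right, the first term is the de Rham differential of the section of $K\otimes\cT\simeq\Omega^{n-1}$ obtained by contracting $c$ with $\sigma$. The map $d:\Hn^n(X_k,\Omega^{n-1})\to\Hn^n(X_k,K)$ is zero, by the degeneration of the relative Hodge spectral sequence \cite[Th. 5.5]{Del}. As \eqref{eq:last} is zero, contraction with $w$ is zero as a map $\Hn^n(X_k,K\otimes\Omega^1)\to\Hn^n(X_k,K)$. Serre duality gives $w=0$.
\end{proof}

\subsection{Invariance of plurigenera}

We can now prove our main result.

\begin{thm}\label{thm:main}
Let $X$ be a connected smooth complex projective variety and let $B$ be a deformation of its derived category, for instance the one attached to a DQ-algebroid on $X$.
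\begin{enumerate}[(i)]
\item For every $m\geq0$, the $\C^\hbar$-module $\Can_m(B)$ is free of rank $P_m(X)$, and reduction modulo $\hbar$ induces an isomorphism
\[
\Can(B)/\hbar\Can(B)\xrightarrow{\ \sim\ }\bigoplus_{m\geq0}\Hn^0(X,K_X^m).
\]
\item There are a commutative formal deformation $(X_k)$ of $X$ and an isomorphism of graded $\C^\hbar$-algebras
\[
\Can(B)\simeq\bigoplus_{m\geq0}\varprojlim_k\Hn^0(X_k,K_{X_k/R_k}^m).
\]
\item The algebra $\Can(B)$ is commutative and finitely generated over $\C^\hbar$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $(X_k,M_k,\pi_k)$ as in Proposition \ref{prop:dequantize}. By Proposition \ref{prop:canonical}, the module $\bH^0(X_k,\cP_{k,m})$ is the kernel of $[\tilde\sigma_k,\cdot]$ on $\Hn^0(X_k,K^m)$. By Proposition \ref{prop:formal}, it is all of $\Hn^0(X_k,K^m)$ and is free of rank $P_m(X)$. Lemmas \ref{lem:centre} and \ref{lem:nakayama} now give
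\[
\Hn^0(X_k,K^m)\simeq\HH^0(T_k)_{(m)}\subset\Can_m(B_k)=\ker(F^0\to F^1)\subset F^0.
\]
The two outer modules have length $kP_m(X)$, so both inclusions are equalities. In particular the differential $F^0\to F^1$ vanishes. Thus $\Can_m(B_k)$ is free of rank $P_m(X)$ and reduces to $\Can_m(B_l)$ for $l\leq k$. Passing to the limit proves (i). The isomorphisms above are multiplicative and compatible with $k$, which proves (ii) and the commutativity. The canonical ring of $X$ is finitely generated by \cite{BCHM}. By (i) and Nakayama's lemma in each weight, homogeneous lifts of its generators generate $\Can(B)$.
\end{proof}

We turn to algebraic families. Let $S$ be a reduced and irreducible affine variety and let $B$ be a smooth and proper dg algebra over $\cO(S)$. For a closed point $s$, let $B_s$ be the fibre and $D_s$ its Serre bimodule, and put
\[
h_{m,j}(s)=\dim\Hom_{\Der(B_s^e)}(B_s,D_s^m[-j]).
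\]
We say that $X$ occurs at $s$ if the dg categories of perfect complexes on $X$ and over $B_s$ are equivalent.

\begin{cor}\label{cor:family}
Suppose that $X$ occurs at $s$, and let $m\geq1$.
\begin{enumerate}[(i)]
\item We have $h_{m,mn}(t)=P_m(X)$ for all $t$ in a Zariski neighbourhood of $s$.
\item If $K_X^m\simeq\cO_X$, then $D_t^m\simeq B_t[mn]$ for all $t$ in a Zariski neighbourhood of $s$.
\item If a connected smooth projective variety $X'$ occurs at a point $s'$ of $S$, then $P_m(X')=P_m(X)$. In particular $X$ and $X'$ have the same Kodaira dimension. If it is nonnegative, they have the same dimension.
\end{enumerate}
\end{cor}

\begin{proof}
(i) By Proposition \ref{prop:serre} (iii), the functions $h_{m,j}$ are upper semicontinuous. Let $g_{m,j}$ be their generic values. Near $s$, the complex $\RHom_{B^e}(B,D^m[-mn])$ is represented by a complex of finite free modules $F^0\to F^1\to\cdots$ whose differentials vanish at $s$, with $F^0$ of rank $P_m(X)$. The pullback of $B$ along a formal arc centred at $s$ is a deformation of the derived category of $X$. By the proof of Theorem \ref{thm:main}, the map $F^0\to F^1$ vanishes along every such arc. Since $S$ is reduced, it vanishes near $s$.

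(ii) By the same argument, an isomorphism $B_s\to D_s^m[-mn]$ extends to a morphism over a neighbourhood of $s$. Its cone is perfect over the base and has zero fibre at $s$, so it vanishes near $s$.

(iii) Let $n'=\dim X'$. By (i) we have $P_m(X)=g_{m,mn}$ and $P_m(X')=g_{m,mn'}$, which settles the case $n=n'$. Suppose that $n<n'$. Semicontinuity and \eqref{eq:geometric} give $P_m(X')\leq h_{m,mn'}(s)=0$ for all $m\geq1$. They also give $P_m(X)\leq h_{m,mn}(s')=0$ for $m>2n'$. Taking powers of sections, we see that $P_m(X)=0$ for all $m\geq1$.
\end{proof}

\begin{Rem}
Theorem \ref{thm:siu} is used only in Proposition \ref{prop:formal}, and only for small deformations of $X$. Its K\"ahler form, for which we rely on the recent preprints cited there, is needed because $(X_k)$ may fail to be projective. If $|mK_X|$ is base point free, the case we need for this $m$ is an earlier theorem of Levine \cite{Lev}. We make no claim about the special fibres of a family at which no variety occurs.
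\end{Rem}

\section{Appendix}

We explain here how the formality theorem applies to the endomorphism algebra of a generator, keeping track of a torus action. The comparison of Hochschild complexes follows Keller \cite{Kel03} and Lowen and Van den Bergh \cite{LVdB}. We write $C(\fc)$ for the Hochschild cochain complex of a dg category $\fc$, shifted so as to be a dg Lie algebra.

\begin{thm}[\cite{Kon03}, \cite{Yek05}, \cite{VdB}]\label{thm:formality}
On a smooth complex algebraic variety, the sheaf $\mathcal D_\poly$ of polydifferential operators and the sheaf $\wedge^\bullet\cT[1]$ are isomorphic in the homotopy category of sheaves of dg Lie algebras. The isomorphism induces the Hochschild--Kostant--Rosenberg isomorphism on cohomology sheaves.
\end{thm}

Let $V$ be a smooth quasi-projective variety with an action of a torus and a finite cover $(V_i)$ by invariant affine open sets. Let $P$ be a bounded complex of equivariant vector bundles which generates $\Der_\qcoh(\cO_V)$. Let $A$ be a weight graded dg algebra with a weight preserving quasi-isomorphism $A\to\Tot\mathcal{E}nd(P)$. An element of the Lie algebra of the torus defines a derivation $e_A$ of $A$ and a vector field $e_V$ on $V$.

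\begin{prop}\label{prop:appendix}
There is an $L_\infty$-quasi-isomorphism $C(A)\to\Tot(\wedge^\bullet\cT_V)[1]$ whose linear term sends $e_A$ to $e_V+\eta$, for some $1$-cocycle $\eta$ of $\Tot(\cO_V)$.
\end{prop}

\begin{proof}
For a nonempty set of indices $J$, let $j_J:V_J\to V$ be the inclusion of the corresponding intersection. Let $\fu$ be the linear category whose objects are these sets, with $\fu(J,J')=\cO(V_{J'})$ if $J\subset J'$ and $\fu(J,J')=0$ otherwise. Its left modules are the presheaves of $\cO$-modules on the sets $V_J$. By descent, taking derived sections embeds $\Der_\qcoh(\cO_V)$ fully faithfully in $\Der(\fu)$.

The complexes $Q(J)=\Tot(P^\vee|_{V_J})\simeq\RHom_V(P,j_{J*}\cO)$ form a weight graded $(\fu,A)$-bimodule. By full faithfulness, $A^{\mathrm{op}}\to\RHom_\fu(Q,Q)$ is a quasi-isomorphism. Since $P$ is a compact generator, for $J\subset J'$ we also have
\[
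\RHom_A(Q(J),Q(J'))\simeq\RHom_V(j_{J*}\cO,j_{J'*}\cO)\simeq\fu(J,J').
\]
Only such pairs occur in Hochschild cochains of $\fu$. Hence the natural maps from $C(A)$ and from $C(\fu)$ to the shifted complex of derived bimodule endomorphisms of $Q$ are both quasi-isomorphisms. Let $\fc$ be the triangular dg category obtained by gluing $A$ and $\fu$ along $Q$. The complex $C(\fc)$ is the homotopy fibre product of these two maps (\cite{Kel03}, \cite[\S 4]{LVdB}). So the restrictions from $C(\fc)$ to $C(A)$ and $C(\fu)$ are quasi-isomorphisms of dg Lie algebras.

Let $\fu_J$ be the full subcategory of $\fu$ on the sets which contain $J$. A chain $J_0\subset\dots\subset J_r$ lies in $\fu_J$ exactly when $J\subset J_0$, and these sets $J$ are the faces of a simplex. So $C(\fu)\to\Tot\bigl(J\mapsto C(\fu_J)\bigr)$ is a quasi-isomorphism. A polydifferential operator on $V_J$ acts on each $\cO(V_{J'})$ with $J'\supset J$, compatibly with restrictions. This gives morphisms of dg Lie algebras $\mathcal D_\poly(V_J)\to C(\fu_J)$, natural in $J$. The restriction $C(\fu_J)\to C(\cO(V_J))$ is a quasi-isomorphism, by the argument of the previous paragraph applied to the bimodule $\fu_J(J,\cdot)$ (see also \cite[\S 7]{LVdB}). The composite $\mathcal D_\poly(V_J)\to C(\cO(V_J))$ is a quasi-isomorphism by the Hochschild--Kostant--Rosenberg theorem.

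We have obtained quasi-isomorphisms of dg Lie algebras
\[
C(A)\leftarrow C(\fc)\to\Tot\bigl(J\mapsto C(\fu_J)\bigr)\leftarrow\Tot(\mathcal D_\poly).
\]
The weights define a derivation of $\fc$. It restricts to $e_A$, and it has the same image as $e_V$ in the third term. We compose with the isomorphism on derived global sections given by Theorem \ref{thm:formality}. That isomorphism is the identity on the cohomology sheaf $\cT_V$, so it changes the class of $e_V$ only by an element of $\Hn^1(V,\cO_V)$. Finally, in characteristic zero a zigzag of quasi-isomorphisms is represented by an $L_\infty$-quasi-isomorphism.
\end{proof}

\end{document}
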